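# Necessary and Sufficient Conditions for the Invariance Principle and the Bootstrap for Hilbert Space Valued Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for an epidemic change in a Hilbert space valued random field rest on a functional central limit theorem (FCLT) and on its bootstrap version. Bucchia and Wendler proved both for interlaced ρ-mixing fields. They assumed a polynomial strong mixing rate, moments of order $2+\delta$ and $4+2\delta$ respectively, and a bandwidth $q=o(\sqrt n)$. Here the interlaced ρ-mixing fields that satisfy the FCLT are characterized completely. Finite variance is shown to suffice for both theorems, with no mixing rate and for all bandwidths with $q\to\infty$ and $q=o(n)$. For the bootstrap, these moment and bandwidth conditions are also necessary. Interlacing is then removed: among ordinary ρ-mixing fields, those for which each theorem holds for all square integrable observables are determined exactly.

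*Keywords:* change-point detection, dependent wild bootstrap, invariance principle, maximal inequality, random fields

## 1 Introduction

### 1.1 Change-point tests and invariance principles for random fields

This paper is concerned with the limit theory behind tests for a change of the mean on an unknown rectangle of a lattice. The observations take values in a Hilbert space. This covers functional data and, through indicator functions, changes of the marginal distribution. CUSUM statistics for this problem are continuous functionals of the partial sum process, so their limits follow from an FCLT.

Bucchia and Wendler [8, Theorem 1] proved such an FCLT for strictly stationary fields on $\mathbb Z^d$. They assumed the interlaced mixing condition $\rho'(r)\to0$ (see section 1.3) and

$$E\|X_0\|^{2+\delta}<\infty,\qquad \sum_m m^{d-1}\alpha_{1,1}(m)^{\delta/(2+\delta)}<\infty. \tag{1}$$

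Here $\alpha_{k,l}$ is the strong mixing coefficient for index sets of at most $k$ and $l$ points.

More is known for sequences. Ibragimov [14] proved the central limit theorem under second moments and $\sum_k\rho(2^k)<\infty$. Bradley [3] showed that this rate is essentially sharp; see [17] for recent refinements. Invariance principles are due to Q.-M. Shao [21] at this rate, to Utev and Peligrad [24] under interlaced mixing, and to Cuny [9] in Banach spaces. For φ-mixing sequences, Peligrad [20] characterized the invariance principle by a Lindeberg condition.

For fields, Bradley [4] and, in Hilbert space, Tone [23] obtained central limit theorems under interlaced mixing and second moments, but not functional ones. Real valued fields are treated in the FCLTs of Kim and Seok [15] and Zhang [28]. The more recent invariance principles in [10, 25] need commuting filtrations, which a mixing field need not have.

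Our first aim is to find out exactly when the FCLT holds. Under the mixing condition of [8], we give a necessary and sufficient condition, and we show that (1) can be replaced by $E\|X_0\|^2<\infty$. We then treat ordinary ρ-mixing, which involves only half-spaces.

The main tool is a maximal inequality based on the following observation. Subtract the centered sum of the norms $\|X_j\|$ from the norm of the centered sum of the $X_j$. The positive part of this difference is subadditive and is *bounded* at single sites. It therefore obeys an $L^p$ inequality with $p>2$ even when $X_0$ has no $p$-th moment.

Positivity was used in a related spirit by Etemadi [11]. We also borrow Ibragimov's halving induction [14], the use of quantiles from Hoffmann-Jørgensen [13], dyadic maximal inequalities as in Móricz [18], and chaining with truncation from Bass [1] and Ossiander [19].

Section 2 states the results, section 3 gives examples, and section 4 contains the proofs.

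### 1.2 Bootstrap for Hilbert space valued processes

The limit depends on an unknown covariance operator. To obtain critical values, [8] adapts the dependent wild bootstrap of X. Shao [22], in which the centered observations are multiplied by a slowly varying random field of bandwidth $q$. Theorem 2 of [8] proves consistency on cubes of side $n$. It requires $4+2\delta$ moments, the rate in (1) for $\alpha_{2,2}$, and $q\to\infty$ with $q=o(\sqrt n)$. Later work covers functional U-statistics [26], high-dimensional spatial means [16] and locally stationary Banach space valued time series [12], under quantitative dependence conditions.

Our second aim is to determine the exact conditions on the moments, the multipliers and the dependence. We condition on the multipliers rather than on the data. This avoids long-run variance estimators, which are the source of the fourth moments in [8].

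### 1.3 Notations

Let $\xi=(\xi_j)_{j\in\mathbb Z^d}$ be a strictly stationary field in any measurable space, and let $H$ be a separable real Hilbert space. The observations are $X_j=f(\xi_j)\in H$, always assumed integrable, with mean $\mu$. One may take $\xi=X$. We write $\|f\|_p=(E\|f(\xi_0)\|^p)^{1/p}$, and $L^p(H)$ for the corresponding space.

For $A\subset\mathbb Z$, let $\mathcal A_l(A)=\sigma(\xi_j:j_l\in A)$. With $\rho(\cdot,\cdot)$ denoting maximal correlation, put

$$\rho(r)=\max_l\rho\big(\mathcal A_l((-\infty,0]),\mathcal A_l([r,\infty))\big),\qquad \rho'(r)=\max_l\sup_{\operatorname{dist}(A,A')\ge r}\rho\big(\mathcal A_l(A),\mathcal A_l(A')\big).$$

The field is *ρ-mixing* if $\rho(r)\to0$, and *ρ′-mixing* if $\rho'(r)\to0$. The second, stronger condition is called $\rho_{\mathbb R}$-mixing in [8]. For $d\ge2$, the first is equivalent to strong mixing between half-spaces [5].

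A *block* is a product of half-open intervals. We write $|R|$ for the cardinality of a block in $\mathbb Z^d$, and $\lambda(B)$ for the volume of a block in $[0,1]^d$. For $\mathbf n\in\mathbb N^d$, let $U_{\mathbf n}=\prod_l\{1,\dots,n_l\}$ and $N=|U_{\mathbf n}|$. For $B=(\mathbf s,\mathbf t]$, let $B_{\mathbf n}=\prod_l(\lfloor n_ls_l\rfloor,\lfloor n_lt_l\rfloor]\cap\mathbb Z^d$. The notation $\mathbf n\to\infty$ means $\min_ln_l\to\infty$; this includes the cubes of [8].

For any array $Z$, write $Z(R)=\sum_{j\in R}Z_j$. Put

$$S_f(R)=\sum_{j\in R}\big(f(\xi_j)-Ef(\xi_0)\big),\qquad \bar S_f(R)=|R|^{-1/2}S_f(R),\qquad S_{\mathbf n}(\mathbf t)=N^{-1/2}S_f((\mathbf 0,\mathbf t]_{\mathbf n}).$$

A Brownian sheet $W$ with covariance $\Sigma$ is a continuous $H$-valued process vanishing on the lower faces of $[0,1]^d$. Its increments $W(B)$ over disjoint blocks are independent and $\mathcal N(0,\lambda(B)\Sigma)$.

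We say that $f$ *satisfies the CLT* if $\bar S_f(U_{\mathbf n})$ converges to a centered Gaussian law as $\mathbf n\to\infty$. It *satisfies the FCLT* if $S_{\mathbf n}$ converges weakly to a Brownian sheet in the Skorokhod space $D_H([0,1]^d)$. Degenerate limits are allowed.

Spectral densities refer to normalized Lebesgue measure on $[-\pi,\pi]^d$. Unit vectors are denoted by $e_l$, and $C$ is a constant that may change from line to line.

## 2 Main results

### 2.1 Functional central limit theorems

We begin with the mixing condition of [8].

**Theorem 1.** *Let $\xi$ be ρ′-mixing. Then $f$ satisfies the FCLT if and only if*

1. *$t^2P(\|X_0\|>t)\to0$ as $t\to\infty$, and*
2. *the covariance operators of $N^{-1/2}\sum_{j\in U_{\mathbf n}}X_j1\{\|X_j\|\le\sqrt N\}$ converge in trace norm as $\mathbf n\to\infty$.*

*The limit in 2 is the covariance of the Brownian sheet. Both conditions hold whenever $E\|X_0\|^2<\infty$.*

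The next theorem needs neither interlacing nor a mixing rate.

**Theorem 2.** *Let $\xi$ be ρ-mixing.*

*(a) If $f$ and the real function $\|f(\cdot)\|$ satisfy the CLT, then $f$ satisfies the FCLT.*

*(b) Let $f\in L^p(H)$ for some $p>2$. Then the CLT, the FCLT and trace norm convergence of $\operatorname{cov}\bar S_f(U_{\mathbf n})$ are equivalent.*

*(c) The following are equivalent:*

- *(i) every $g\in L^2(\mathbb R)$ satisfies the CLT;*
- *(ii) $\operatorname{var}\bar S_g(U_{\mathbf n})$ has a finite limit for every bounded real $g$, and there is a constant $\kappa$ with $E|\bar S_g(R)|\le\kappa\|g\|_2$ for all blocks $R$ and all $g\in L^2(\mathbb R)$;*
- *(iii) for every $H$, every $f\in L^2(H)$ satisfies the FCLT.*

**Corollary 1.** *Suppose that $\rho'(r)\to0$ or $\sum_k\rho(2^k)<\infty$. If $E\|X_0\|^2<\infty$, then the FCLT holds, and $\operatorname{cov}\bar S_f(U_{\mathbf n})\to\Sigma$ in trace norm.*

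**Remark 1.** Bucchia and Wendler point out that it is not clear how to carry the variance condition of [15] over to Hilbert spaces. Theorem 2(b) settles this for the normalization $\sqrt N$. For a single $f$ without higher moments and without interlacing, Theorem 2(a) gives only a sufficient condition. The necessity statements in Theorems 1 and 2 refer to convergence along all $\mathbf n\to\infty$.

### 2.2 Dependent wild bootstrap for change-point detection

Let $\mathbf n\to\infty$ along a sequence. Let $V=(V_{\mathbf n}(j))_{j\in U_{\mathbf n}}$ be real multipliers independent of $\xi$, and put $c(i,j)=EV(i)V(j)$. We call them *admissible* if:

- **(M1)** $\sup_{\mathbf n,j}E|V(j)|^p<\infty$ for some $p>2$, and $N^{-1}\sum_{j\in B_{\mathbf n}}V(j)^2\to\lambda(B)$ in probability for each block $B$;
- **(M2)** $N^{-1}\sum_{j,\,j+e_l\in U_{\mathbf n}}E(V(j+e_l)-V(j))^2\to0$ for each $l$;
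- **(M3)** $N^{-2}\sum_{i,j}c(i,j)^2\to0$.

By *Gaussian multipliers* we mean a centered Gaussian array with unit variances. For these, (M3) implies (M1), since $\operatorname{cov}(V(i)^2,V(j)^2)=2c(i,j)^2$.

As in [8], the estimator $\hat\mu(j)$ is one of the following:

- the sample mean $\bar X$;
- the average over whichever of $\hat C$ and $U_{\mathbf n}\setminus\hat C$ contains $j$, where $\hat C$ is a data-dependent block with $|\hat C|/N$ bounded away from 0 and 1.

For independent copies $V_1,\dots,V_K$ of $V$, put

$$S^\star_{\mathbf n,a}(\mathbf t)=N^{-1/2}\sum_{j\in(\mathbf 0,\mathbf t]_{\mathbf n}}V_a(j)\big(X_j-\hat\mu(j)\big).$$

The bootstrap is *consistent* if, for every $K$,

$$(S_{\mathbf n},S^\star_{\mathbf n,1},\dots,S^\star_{\mathbf n,K})\Rightarrow(W,W_1,\dots,W_K)\quad\text{in }D_H([0,1]^d)^{K+1},\tag{2}$$

where the limits are independent copies of one Brownian sheet. The exact condition on the dependence turns out to be:

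**(S)** For each $g\in L^2(\mathbb R)$, the field $(g(\xi_j))_j$ has a bounded spectral density $\varphi_g$ that is continuous at the origin.

**Theorem 3.** *Let $\xi$ be ρ-mixing. If (S) holds, the bootstrap is consistent for every $f\in L^2(H)$, all admissible multipliers and both choices of $\hat\mu$.*

*Conversely, suppose it is consistent on cubes, with $\hat\mu=\bar X$, for every $f\in L^2(\mathbb R)$ and all admissible Gaussian multipliers. Then (S) holds.*

*Condition (S) holds if $\rho'(r)\to0$ or $\sum_k\rho(2^k)<\infty$.*

The assumptions on moments and on Gaussian multipliers are also necessary.

**Theorem 4.** *Let $\hat\mu=\bar X$.*

*(a) Let $\xi$ be ρ-mixing and $E\|X_0\|^2=\infty$. On cubes of side $n$, take Gaussian multipliers with $c(i,j)=\exp(-\sum_l|i_l-j_l|/q)$. Then there is a sequence $q\to\infty$ with $q=o(n)$ for which $S^\star_{\mathbf n,1}(\mathbf 1)$ is not tight.*

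*(b) If Gaussian multipliers are not admissible, the bootstrap is inconsistent for some real 1-dependent Gaussian field.*

The *dependent multiplier fields* of [8] are Gaussian multipliers on cubes with $c(i,j)=\omega((i-j)/q)$. The kernel $\omega$ is bounded, symmetric and continuous at 0, with $\omega(0)=1$ and $\sum_{\|j\|_\infty\le n}|\omega(j/q)|=O(q^d)$.

**Corollary 2.** *A dependent multiplier field is admissible if and only if $q\to\infty$ and $q=o(n)$. Suppose that $\rho'(r)\to0$ or $\sum_k\rho(2^k)<\infty$. Then (2) holds for all these multiplier fields if and only if $E\|X_0\|^2<\infty$.*

**Remark 2.** By (2) and the continuous mapping theorem, the statistic

$$T_{\mathbf n}=\max_{R\subset U_{\mathbf n}}N^{-1/2}\Big\|X(R)-\frac{|R|}{N}X(U_{\mathbf n})\Big\|$$

and its bootstrap versions converge jointly to independent copies of $\sup_B\|W(B)-\lambda(B)W(\mathbf 1)\|$. For the Cramér–von Mises test of [8], $f$ is bounded, so ρ′-mixing is the only condition needed on the stationary data.

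## 3 Examples

**Example 1 (no rate).** Take a stationary Gaussian field whose spectral density is continuous and strictly positive, but whose covariances are not absolutely summable. It is ρ′-mixing (see [7]), so Corollaries 1 and 2 apply. Condition (1) fails, because it forces absolute summability.

**Example 2 (no interlacing).** Bradley [6] constructed a stationary ρ-mixing Markov chain that is not interlaced ρ-mixing. Being Markov, it has exponentially decaying $\rho(r)$. Place independent copies on the lines parallel to the first axis. Taking independent copies does not increase maximal correlation [7], so the resulting field satisfies $\sum_k\rho(2^k)<\infty$. It is not ρ′-mixing.

**Example 3 (infinite variance).** Let $(\varepsilon_j)$ and $(\zeta_j)$ be independent i.i.d. fields, with $\varepsilon_0$ standard normal and $\zeta_0$ integrable of infinite variance. Put

$$X_j=\varepsilon_j+\sum_{a\in\{0,1\}^d}(-1)^{a_1+\dots+a_d}\zeta_{j-a}.$$

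Over a block, the second term telescopes to $2^d$ values of $\zeta$, so the CLT always holds. If $t^2P(|\zeta_0|>t)\to0$, these values are uniformly $o_P(\sqrt N)$ and the FCLT holds. Otherwise condition 1 of Theorem 1 fails.

Thus the tail condition in Theorem 1 can be neither dropped nor replaced by finite variance. By Theorem 4(a), the bootstrap can fail although the FCLT holds.

## 4 Proofs

### 4.1 Preliminary results

Throughout, $\xi$ is ρ-mixing. We use the approximation theorem for weak convergence [2, Theorem 3.2] and two standard facts about centered $H$-valued variables. Trace norm convergence of their covariances implies tightness. Convergence in law, with uniformly integrable squared norms, implies trace norm convergence of the covariances.

We also use the Rosenthal inequality of [8, Lemma 1], which is based on [27]. Suppose $\rho'(r)<1$ for some $r$, let $p\ge2$, and let each $Y_j$ be a centered $H$-valued function of $\xi_j$. Then for finite $M\subset\mathbb Z^d$,

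$$E\Big\|\sum_{j\in M}Y_j\Big\|^p\le C\Big\{\sum_{j\in M}E\|Y_j\|^p+\Big(\sum_{j\in M}E\|Y_j\|^2\Big)^{p/2}\Big\},\tag{3}$$

where $C$ depends only on $p$, $d$ and $\rho'(\cdot)$.

We need two observations about blocks. First, $(a,b]=(a-m,b]\setminus(a-m,a]$. Hence the indicator of any block $R$ is a signed sum of $2^d$ indicators of blocks with all sides at least $m$ and cardinality at most $(2m)^d|R|$. Consequently, if $\bar S_f(U_{\mathbf n})=O_P(1)$ as $\mathbf n\to\infty$, then

$$\lim_{t\to\infty}\sup_RP(\|\bar S_f(R)\|>t)=0.\tag{4}$$

Second, split each side of a block $R\subset U_{\mathbf n}$ into its maximal dyadic intervals $(a2^k,(a+1)2^k]$. This partitions $R$ into *dyadic pieces*, at most $2^d$ of each shape $2^{k_1}\times\dots\times2^{k_d}$. Let $\mathcal D_{\mathbf k}$ be the family of dyadic blocks of this shape in $U_{\mathbf n}$, and put $v_{\mathbf k}=2^{k_1+\dots+k_d}/N$. Summing over shapes with $2^{k_l}\le n_l$ for all $l$, we have

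$$|\mathcal D_{\mathbf k}|\le1/v_{\mathbf k},\qquad\sum_{\mathbf k:\,v_{\mathbf k}\le\delta}v_{\mathbf k}^a\le C_a\delta^{a/2}\qquad(a>0,\ 0<\delta\le1).\tag{5}$$

Below, $w$ is a random element independent of $\xi$, and $P_\xi,E_\xi$ denote conditioning on $w$. It is trivial except in the bootstrap proofs. A function of blocks is *subadditive* if it is subadditive over partitions of a block into blocks.

**Lemma 1.** *Let $p>2$. There are $\eta=\eta(p)>0$ and $C=C(p,d,\rho(\cdot))$ with the following property. For each subblock $R$ of a block $U$, let $\Psi(R)\ge0$ be a function of $w$ and $(\xi_j)_{j\in R}$. Suppose that for some $b$ and all $R$:*

*(i) $\|\Psi(R)\|_p\le b|R|^2$;*

*(ii) $\|(\Psi(R)-\sum_{a=0}^2\Psi(R_a))_+\|_p\le b|R|^{1/2}$ whenever $R$ is partitioned into blocks $R_0,R_1,R_2$;*

*(iii) $P_\xi(\Psi(R)>\beta_R)\le\eta$ a.s., for some function $\beta_R\ge0$ of $w$ with $\|\beta_R\|_p\le b|R|^{1/2}$.*

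*Then $\|\Psi(R)\|_p\le Cb|R|^{1/2}$ for all $R\subset U$. If $\Psi$ is subadditive, then (i) and (ii) follow from $\max_j\|\Psi(\{j\})\|_p\le b$, and*

$$\Big\|\max_{R\subset U}\Psi(R)\Big\|_p\le Cb|U|^{1/2}.$$

*Proof.* Choose $\epsilon>0$ with $\vartheta=(2+6\epsilon)^{1/p}/\sqrt2<1$. Distinguishing whether $x,y\ge0$ are of comparable size gives

$$(x+y)^p\le(1+\epsilon)(x^p+y^p)+C_\epsilon(xy)^{p/2}.$$

Put $\eta=\epsilon/C_\epsilon$. Choose $r$ with $\rho(r)\le\eta$, and $m_0\ge r+3$ with $((r+1)/m_0)^{1/2}\le(1-\vartheta)/2$.

Let $A=\max_{R\subset U}|R|^{-1/2}\|\Psi(R)\|_p$, and let $R$ attain the maximum. If all sides of $R$ are at most $m_0$, then (i) gives $A\le Cb$. Otherwise, cut the longest side of $R$ to obtain two congruent blocks $R_1,R_2$, separated by a block $R_0$ of thickness $r$ or $r+1$.

Write $\Psi_a=\Psi(R_a)$ and $\beta_a=\beta_{R_a}$. By (iii) and Cauchy–Schwarz,

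$$E_\xi\Psi_a^{p/2}\le\beta_a^{p/2}+(\eta E_\xi\Psi_a^p)^{1/2}.$$

The definition of $\rho(r)$, applied with $w$ fixed, therefore gives

$$E_\xi(\Psi_1\Psi_2)^{p/2}\le\beta_1^p+\beta_2^p+2\eta\,(E_\xi\Psi_1^p+E_\xi\Psi_2^p).$$

It follows that

$$E(\Psi_1+\Psi_2)^p\le(2+6\epsilon)A^p(|R|/2)^{p/2}+2C_\epsilon b^p|R|^{p/2}.$$

With (ii), we obtain $A\le\vartheta A+\frac{1-\vartheta}2A+Cb$. Hence $A\le Cb$.

For the last assertion, translate so that $U=U_{\mathbf n}$. Then $\max_R\Psi(R)\le2^d\sum_{\mathbf k}\max_{D\in\mathcal D_{\mathbf k}}\Psi(D)$. By (5), the $L^p$ norm of the right side is at most $Cb\sqrt N\sum_{\mathbf k}v_{\mathbf k}^{1/2-1/p}\le Cb\sqrt N$. ∎

**Lemma 2.** *For $Z_j\in H$ and $G_j\in\mathbb R$, the function $\Psi(R)=(\|Z(R)\|-G(R))_+$ is subadditive, and*

$$\max_{R\subset U}\|Z(R)\|\le G(U)+(2d+1)\max_{R\subset U}\Psi(R).$$

*Proof.* Subadditivity follows from the triangle inequality. The set $U\setminus R$ is a disjoint union of at most $2d$ blocks $R'$, and $-G(R')\le\Psi(R')$. Thus

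$$\|Z(R)\|\le\Psi(R)+G(R)\le\Psi(R)+G(U)+\sum_{R'}\Psi(R').\qquad∎$$

Call $R\subset U_{\mathbf n}$ *δ-thin* if its $l$-th side is at most $\delta n_l$ for some $l$.

**Lemma 3.** *Let $\mathbf n\to\infty$ along a sequence, and let $Z_j=Z_{\mathbf n,j}$ be $H$-valued functions of $(w_{\mathbf n},\xi_j)$. Let $\Gamma$ be a positive trace class operator and $2<p\le3$. Suppose that*

$$\lim_{\delta\to0}\limsup_{\mathbf n}P\Big(\max_{R\ \delta\text{-thin}}\|Z(R)\|>\epsilon\sqrt N\Big)=0\quad\text{for all }\epsilon>0.\tag{6}$$

*Suppose also that for every block $B\subset[0,1]^d$, the sequence $N^{-1/2}Z(B_{\mathbf n})$ is tight and, for every $h\in H$,*

$$\limsup_{\mathbf n}E\Big|E_\xi e^{\mathrm i\langle h,Z(B_{\mathbf n})\rangle/\sqrt N}-e^{-\lambda(B)\langle\Gamma h,h\rangle/2}\Big|\le C_h\lambda(B)^{p/2}.\tag{7}$$

*Then $\mathbf t\mapsto N^{-1/2}Z((\mathbf 0,\mathbf t]_{\mathbf n})$ converges to a Brownian sheet with covariance $\Gamma$.*

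*Proof.* Divide $(0,1]^d$ into cells of side $1/L$, and attach a vector $h$ to each cell. To compute the joint characteristic function of their increments, subdivide into cells of side $1/(Lm)$.

From each small cell, remove the last $r=\lfloor(\min_ln_l)^{1/2}\rfloor$ lattice layers in every direction. This is negligible by (6). The remaining blocks can be separated by successive hyperplane cuts. Their conditional characteristic function therefore factorizes, up to an error of at most $4(Lm)^d\rho(r)\to0$.

By (7), replacing the factors by their Gaussian values costs at most $C(Lm)^{d(1-p/2)}$ in the limit. Let $m\to\infty$. Together with tightness, this proves joint convergence of the process on the grid of mesh $1/L$.

For large $\mathbf n$, the values of the process at $\mathbf t$ and at $\lfloor L\mathbf t\rfloor/L$ differ by normalized sums over at most $d$ blocks that are $(2/L)$-thin. Now (6), continuity of the sheet and the approximation theorem finish the proof. ∎

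**Remark 3.** We verify the hypotheses of Lemma 3 as follows.

(a) Every $(1/L)$-thin block lies in one of at most $dL$ slabs $B_{\mathbf n}$, where $B=\{\mathbf t:(a-1)/L<t_l\le(a+1)/L\}$. By Markov's inequality, (6) holds if $E\max_{R\subset U}\|Z(R)\|^p\le C|U|^{p/2}$ for all blocks $U\subset U_{\mathbf n}$.

(b) For a centered real variable $Y$, Taylor's formula gives $|Ee^{\mathrm iY}-e^{-EY^2/2}|\le2E|Y|^p$. Hence (7) holds if $N^{-1/2}Z(B_{\mathbf n})=\zeta+o_P(1)$, where

$$E_\xi\zeta=0,\qquad\limsup E\|\zeta\|^p\le C\lambda(B)^{p/2},\qquad E_\xi\langle h,\zeta\rangle^2\xrightarrow{P}\lambda(B)\langle\Gamma h,h\rangle.$$

The following lemma is classical in substance (see [4, 7]). We include a proof in the form needed here.

**Lemma 4.** *If $\rho'(r)\to0$ or $\sum_k\rho(2^k)<\infty$, then (S) holds.*

*Proof.* Let $g$ be centered with $\|g\|_2\le1$. For the block $D=\prod_l(0,2^{k_l}]$, put

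$$u_{\mathbf k}(\theta)=|D|^{-1/2}\Big\|\sum_{j\in D}e^{\mathrm ij\cdot\theta}g(\xi_j)\Big\|_2.$$

The functions $u_{\mathbf k}^2$ are Fejér means of the spectral measure. It suffices to show that $u^2_{(k,\dots,k)}$ is uniformly Cauchy, since its limit is then a continuous spectral density.

Suppose first that $\sum_k\rho(2^k)<\infty$. Double $D$ in direction $l$, and move the second half by $r=2^{\lfloor k_l/3\rfloor}$ steps. This changes $2r$ layers, so

$$|u_{\mathbf k+e_l}-u_{\mathbf k}|\le\rho(2^{\lfloor k_l/3\rfloor})u_{\mathbf k}+2^{1-k_l/6}u_{\mathbf k-k_le_l}.$$

Both coefficients are summable in $k_l$. Thus $u_{\mathbf k}\le Cu_{\mathbf k-k_le_l}$, and the $u_{\mathbf k}$ are uniformly bounded. The same inequality now gives the Cauchy property.

Suppose next that $\rho'(r)\to0$. Then $u_{\mathbf k}\le C$ by (3). The block of shape $\mathbf k+se_l$ consists of $2^s$ translates of $D$. Remove the last $r<2^{k_l}$ layers in direction $l$ from each. By (3), this changes the normalized norms by at most $C(r2^{-k_l})^{1/2}$.

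Let $\zeta_a$ be the remaining sums, and put $x=\|\sum_a\zeta_a\|_2^2$ and $y=\sum_a\|\zeta_a\|_2^2$. For a subset $A$ of the indices, let $\zeta_A=\sum_{a\in A}\zeta_a$. Averaged over all $A$, the quantities $\operatorname{Re}E\zeta_A\overline{\zeta_{A^c}}$ and $\|\zeta_A\|_2^2$ equal $(x-y)/4$ and $(x+y)/4$. Hence $|x-y|\le\rho'(r)(x+y)$. Uniformly in $s$, we get

$$|u^2_{\mathbf k+se_l}-u^2_{\mathbf k}|\le C\{\rho'(r)+(r2^{-k_l})^{1/2}\}.$$

This again gives the Cauchy property. ∎

### 4.2 Proofs of the main results

**Proof of Theorem 2.** (a) Put $g=\|f(\cdot)\|$ and $\Psi(R)=(\|S_f(R)\|-S_g(R))_+$. Then $\Psi(\{j\})\le2E\|X_0\|$, and (4) holds for both $f$ and $g$. Lemma 1 gives $\|\max_{R\subset U}\Psi(R)\|_3\le C|U|^{1/2}$ for every block $U$.

Apply Lemma 2 to each slab of Remark 3(a). If $\sigma^2$ is the limit variance for $g$, the upper limit in (6) with $\delta=1/L$ is at most

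$$dL\Big\{P\big(\mathcal N(0,2\sigma^2/L)\ge\epsilon/2\big)+C\epsilon^{-3}L^{-3/2}\Big\}.$$

This tends to zero as $L\to\infty$. By stationarity, the CLT for $f$ gives tightness and (7) with $C_h=0$. Lemma 3 applies.

(b) We may assume $p\le3$. Each of the three statements implies (4). Lemma 1 with $\Psi(R)=\|S_f(R)\|$ then gives

$$E\max_{R\subset U}\|S_f(R)\|^p\le C|U|^{p/2}.\tag{8}$$

The CLT therefore implies convergence of the covariances, by uniform integrability. Convergence of the covariances implies the FCLT, by Lemma 3 and Remark 3. The FCLT contains the CLT.

(c) *(i)⇒(ii).* The variances converge for bounded $g$ by (b). Take $\eta=\eta(3)$ from Lemma 1. The sets

$$\{g:\sup_RP(|\bar S_g(R)|>t)\le\eta/2\},\qquad t\in\mathbb N,$$

are closed in $L^2(\mathbb R)$, and they cover it by (4). By Baire's theorem, one of them contains a ball. Taking differences and scaling yields $\kappa_0$ such that

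$$P(|\bar S_g(R)|>\kappa_0\|g\|_2)\le\eta\quad\text{for all }g\text{ and }R.$$

For $g\ge0$, apply Lemma 1 to the negative part $\Psi(R)=S_g(R)_-$. Since $\Psi(\{j\})\le Eg(\xi_0)\le\|g\|_2$, we obtain

$$E|\bar S_g(R)|=2E\bar S_g(R)_-\le C\|g\|_2.$$

For general $g$, write $g=g_+-g_-$.

*(ii)⇒(i).* By (b), a bounded $g$ satisfies the CLT, with standard deviation $\sigma(g)=\lim\|\bar S_g(U_{\mathbf n})\|_2$. This is a seminorm, and (ii) gives $\sigma(g)\le\sqrt{\pi/2}\,\kappa\|g\|_2$. If bounded functions $g_m$ tend to $g$ in $L^2$, then $\sigma(g_m)$ converges. The bound in (ii) for $g-g_m$ and the approximation theorem give the CLT for $g$.

*(i) and (ii)⇒(iii).* Let $(h_a)$ be an orthonormal basis of $H$. Let $(\varepsilon_a)$ be independent standard normal variables, independent of $\xi$. If $f$ has finitely many nonzero coordinates, conditioning on $(\varepsilon_a)$ gives

$$E\|\bar S_f(R)\|=\sqrt{\pi/2}\;E\Big|\sum_a\varepsilon_a\bar S_{\langle f,h_a\rangle}(R)\Big|\le\sqrt{\pi/2}\,\kappa\|f\|_2.$$

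By continuity, the bound extends to all of $L^2(H)$. Applying it to $f$ and to the tails of its basis expansion shows that the variables $\bar S_f(R)$ form a tight family. By (i), all their one-dimensional projections have centered Gaussian limits, so $f$ satisfies the CLT. So does $\|f(\cdot)\|\in L^2(\mathbb R)$, and (a) gives the FCLT.

The implication (iii)⇒(i) is immediate. ∎

**Proof of Corollary 1.** By Lemma 4, it suffices to assume (S). Apply the uniform boundedness principle to the maps $g\mapsto\sum_ja_j(g(\xi_j)-Eg(\xi_0))$, with $a$ real and finitely supported and $\sum_j a_j^2\le1$. Summing over the coordinates of $H$ then gives

$$E\Big\|\sum_ja_j(X_j-\mu)\Big\|^2\le C\|f\|_2^2\sum_ja_j^2,\tag{9}$$

with $C$ independent of $f$. By Fejér's theorem, $\operatorname{var}\bar S_g(U_{\mathbf n})\to\varphi_g(0)$. Thus (ii) of Theorem 2(c) holds, and the FCLT follows.

By (8) for bounded approximations of $f$, and (9) for the remainders, the variables $\|\bar S_f(R)\|^2$ are uniformly integrable. This gives the trace norm convergence. ∎

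**Proof of Theorem 1.** Put $\gamma(t)=t^2P(\|X_0\|>t)$, $f_\tau=f1\{\|f\|\le\tau\}$ and $\tilde S(R)=S_{f_{\sqrt{|R|}}}(R)$.

*Step 1: necessity of the tail condition.* Let $\nu$ count the sites $j\in U_{\mathbf n}$ with $\|X_j\|>\sqrt N$. The FCLT and continuity of $W$ imply $P(\nu>0)\to0$. By (3), $\operatorname{var}\nu\le CE\nu$, so

$$P(\nu>0)\ge\frac{(E\nu)^2}{E\nu^2}\ge\frac{E\nu}{E\nu+C}.$$

Hence $E\nu=\gamma(\sqrt N)\to0$. Taking cubes and using monotonicity of the tail gives condition 1. From now on we assume condition 1; in particular, $\gamma$ is bounded.

*Step 2: moments of truncated sums.* Integrating the tail gives, for $0<\sigma\le\tau$,

$$\|f-f_\tau\|_1\le\frac2\tau\sup_{t\ge\tau}\gamma(t),\qquad\|f_\tau\|_3^3\le C\tau,\qquad\|f_\tau-f_\sigma\|_2^2\le C\Big(1+\log\frac\tau\sigma\Big).\tag{10}$$

By the first bound, $|R|^{-1/2}E\|S_f(R)-\tilde S(R)\|$ is bounded and tends to zero as $|R|\to\infty$. By the other two bounds and (3), for $\tau\ge\sqrt{|R|}$,

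$$\|S_{f_\tau}(R)-\tilde S(R)\|_3\le C(|R|\tau)^{1/3}+C|R|^{1/2}\Big(1+\log\frac\tau{\sqrt{|R|}}\Big)^{1/2}\le C(|R|\tau)^{1/3}.\tag{11}$$

Now assume either the FCLT or condition 2. In both cases (4) holds, and hence so does its analogue for $|R|^{-1/2}\tilde S(R)$. This is hypothesis (iii) of Lemma 1 for $\Psi(R)=\|\tilde S(R)\|$ and $p=3$. Hypothesis (i) holds because $\Psi(R)\le2|R|^{3/2}$. Hypothesis (ii) follows by applying (11) to each $R_a$ with $\tau=\sqrt{|R|}$. Therefore

$$\|\tilde S(R)\|_3\le C|R|^{1/2},\qquad\|S_{f_\tau}(R)\|_3\le C(|R|\tau)^{1/3}\quad\text{for }\tau\ge\sqrt{|R|}.\tag{12}$$

Under the FCLT, (12) gives condition 2 by uniform integrability, with limit $\Sigma$. Conversely, condition 2 and (12) give tightness and (7), by Remark 3(b) with $\zeta=N^{-1/2}\tilde S(B_{\mathbf n})$. It remains to prove (6).

*Step 3: thin blocks.* For $D\in\mathcal D_{\mathbf k}$, put $\tau(D)=\sqrt N\,v_{\mathbf k}^{1/(2d)}$, so that $\tau(D)\ge\sqrt{|D|}$. Let $R$ be δ-thin. Its dyadic pieces $D$ have $v_{\mathbf k}\le\delta$, and

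$$\|S_f(R)\|\le\sum_D\|S_{f_{\tau(D)}}(D)\|+\sum_D|D|\,\|f-f_{\tau(D)}\|_1+\sum_D\sum_{j\in D}\|X_j\|1\{\|X_j\|>\tau(D)\}.\tag{13}$$

By (5) and (12), the maximum over $R$ of the first sum has $L^3$ norm at most

$$C\sqrt N\sum_{v_{\mathbf k}\le\delta}v_{\mathbf k}^{1/(6d)}\le C\delta^{1/(12d)}\sqrt N.$$

By (5) and (10), the second sum is at most $C\sqrt N\sum_{v_{\mathbf k}\le\delta}v_{\mathbf k}^{1/2}\le C\delta^{1/4}\sqrt N$.

For the third sum, we may assume that all $\|X_j\|\le\sqrt N$, since this has probability tending to one. For $s\ge0$, put

$$t_s=2^{-s}\sqrt N,\qquad Y^s_j=\|X_j\|1\{t_s/2<\|X_j\|\le t_s\},\qquad\gamma_s=\gamma(t_s/2).$$

A term $Y^s_j$ with $j\in D$ contributes only if $\tau(D)<t_s$, that is, if $v_{\mathbf k}<4^{-sd}$. In that case $2^{k_l}<4^{-s}n_l$ for some $l$. Since the dyadic intervals are maximal, $j_l$ is then among the first or last $2\cdot4^{-s}n_l$ points of the $l$-th side of $R$.

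For each $l$ with $4^{-s}n_l>1$, cut $U_{\mathbf n}$ in direction $l$ into slabs of thickness $\lceil4^{-s}n_l\rceil$, the last possibly thinner. The family $\mathcal Q_s$ of all these slabs has at most $d4^s$ members, each with $|Q|\le2\cdot4^{-s}N$. The contributing sites lie in at most $6d$ of them. Uniformly in $R$, the third sum is therefore at most

$$6d\sum_{s\ge0}\max_{Q\in\mathcal Q_s}Y^s(Q).$$

We have $E(Y^s_0)^k\le4\gamma_st_s^{k-2}$ for $k=1,2,3$. With (3), this gives

$$EY^s(Q)\le8\gamma_s2^{-s}\sqrt N,\qquad E|Y^s(Q)-EY^s(Q)|^3\le C\gamma_s8^{-s}N^{3/2}.$$

Hence $\|\max_{Q\in\mathcal Q_s}Y^s(Q)\|_3\le C(\gamma_s2^{-s})^{1/3}\sqrt N$. The $\gamma_s$ are bounded, and each tends to zero as $N\to\infty$. By dominated convergence, the sum over $s$ is $o(\sqrt N)$.

This proves (6), and Lemma 3 gives the FCLT. The final assertion of the theorem follows from Corollary 1 and the equivalence just proved. ∎

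**Proof of Theorem 3.** The last assertion is Lemma 4. Assume (S), and without loss of generality let $\mu=0$ and $p\le3$. Put $V_0\equiv1$ and

$$w_j=(V_0(j),\dots,V_K(j)),\qquad Z_j=(V_a(j)X_j)_{0\le a\le K}\in H^{K+1}.$$

*Step 1: maximal inequalities.* Let $G_j=|w_j|(\|X_j\|-E\|X_0\|)$, where $|w_j|$ is the Euclidean norm, and take $\Psi$ as in Lemma 2. Then $\Psi(\{j\})=|w_j|E\|X_0\|$. By (9),

$$E_\xi\|Z(R)\|^2+E_\xi G(R)^2\le C\|f\|_2^2\sum_{j\in R}|w_j|^2.$$

By Chebyshev's inequality, we may take $\beta_R=C\|f\|_2(\sum_{j\in R}|w_j|^2)^{1/2}$ in Lemma 1. By (M1), its $L^p$ norm is at most $C\|f\|_2|R|^{1/2}$. Lemmas 1 and 2 yield

$$E\max_{R\subset U}\|Z(R)\|^2\le C\|f\|_2^2|U|\qquad(U\subset U_{\mathbf n}),\tag{14}$$

with $C$ independent of $f$ and $\mathbf n$. If $f$ is bounded, Lemma 1 also applies directly to $\|Z(R)\|$, and gives

$$E\max_{R\subset U}\|Z(R)\|^p\le C\|f\|_\infty^p|U|^{p/2}.\tag{15}$$

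*Step 2: conditional covariances.* Fix a block $B$ and $h_0,\dots,h_K\in H$. Put $g_a=\langle f,h_a\rangle$ and

$$\zeta_a=N^{-1/2}\sum_{j\in B_{\mathbf n}}V_a(j)g_a(\xi_j).$$

Let $\chi(\theta)=\sum_l|1-e^{\mathrm i\theta_l}|^2$. By (S), for each $\epsilon>0$ we have $|\varphi_{g_a}-\varphi_{g_a}(0)|\le\epsilon+C_\epsilon\chi$. With $v=V_a1_{B_{\mathbf n}}$, Parseval's identity gives

$$\Big|E_\xi\zeta_a^2-\frac{\varphi_{g_a}(0)}N\sum_jv_j^2\Big|\le\frac\epsilon N\sum_jv_j^2+\frac{C_\epsilon}N\sum_{l,j}(v_{j+e_l}-v_j)^2.$$

The last term tends to zero in mean, by (M2) and because the boundary of $B_{\mathbf n}$ has $o(N)$ sites. By (M1), $E_\xi\zeta_a^2\to\lambda(B)\varphi_{g_a}(0)$ in probability.

For $a\ne b$, we have $E_\xi\zeta_a\zeta_b=N^{-1}V_a^\top AV_b$, where $A=(Eg_a(\xi_i)g_b(\xi_j))_{i,j\in B_{\mathbf n}}$. The operator norm of $A$ is bounded, by (9). Let $c_a=(EV_a(i)V_a(j))_{i,j\in B_{\mathbf n}}$. By independence,

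$$E(E_\xi\zeta_a\zeta_b)^2=N^{-2}\operatorname{tr}(c_aAc_bA^\top)\le CN^{-2}\|c_a\|_{HS}\|c_b\|_{HS}.$$

Here $\|c_0\|_{HS}\le N$, and $\|c_a\|_{HS}=o(N)$ for $a\ge1$ by (M3). So the cross terms tend to zero.

*Step 3: convergence.* Let $f$ be bounded with finite-dimensional range. By (15), Step 2, Remark 3 and Lemma 3, the partial sum process of $Z$ converges to $(W,W_1,\dots,W_K)$.

Approximate a general $f$ in $L^2(H)$ by centered functions $f_m$ of this kind. By the proof of Corollary 1, both $f_m$ and $f$ satisfy the FCLT. By (14) for $f-f_m$, the Prokhorov distance between their limit laws tends to zero. The same inequality and the approximation theorem extend the joint convergence to $f$.

*Step 4: the estimated mean.* By (14), $\max_j\|\hat\mu(j)\|=O_P(N^{-1/2})$. Since $\hat\mu$ is constant on a block and on its complement, it suffices to show that

$$\max_{R\subset U_{\mathbf n}}N^{-1}|V(R)|\xrightarrow{P}0.$$

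For fixed $B$, (M3) gives $EV(B_{\mathbf n})^2\le N(\sum_{i,j}c(i,j)^2)^{1/2}=o(N^2)$. For large $\mathbf n$, any $R$ differs from a union of cells of mesh $1/L$ by at most $CN/L$ sites. By Cauchy–Schwarz, these sites contribute at most $C(L^{-1}N^{-1}\sum_jV(j)^2)^{1/2}$. Letting $\mathbf n\to\infty$ and then $L\to\infty$ proves (2).

*Step 5: the converse.* Fix $f\in L^2(\mathbb R)$. Let $F$ be the spectral measure of $X$, and let $\sigma^2$ be its limit variance. Let $h$ be an even trigonometric polynomial that is a probability density, and take stationary Gaussian multipliers with spectral density $h$.

Given the data, $S^\star_{\mathbf n,1}(\mathbf 1)$ is centered normal with variance

$$N^{-1}\sum_{i,j}c(i,j)(X_i-\bar X)(X_j-\bar X).$$

Only finitely many lags occur, and a ρ-mixing field is ergodic. So this variance tends to $\int h\,dF$ in probability.

Now take such polynomials $h_m$ with $\int\chi h_m\to0$. Let $m=m(n)$ increase through all integers, so slowly that the conditional variance is $\int h_{m(n)}dF+o_P(1)$ and $N^{-1}\int h_{m(n)}^2\to0$. These multipliers are admissible, so consistency forces $\int h_m\,dF\to\sigma^2$.

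Consequently, for each $\epsilon>0$ there is $\delta\in(0,1)$ such that

$$\int\chi h<\delta\quad\Longrightarrow\quad\Big|\int h\,dF-\sigma^2\Big|\le\epsilon.\tag{16}$$

By uniform approximation and the symmetry of $F$ and $\chi$, (16) holds for all continuous probability densities $h$ on the torus.

Fix such a density $h'$ with $\int\chi h'<\delta/2$, and put $\tau=\delta/(8d)$. Since $\chi\le4d$, we can apply (16) to $(1-\tau)h'+\tau h$ for an arbitrary continuous density $h$. This gives $\int h\,dF\le(\sigma^2+\epsilon)/\tau$, so $F$ has a bounded density.

Taking $h$ supported in $\{\chi<\delta\}$ shows that this density is within $\epsilon$ of $\sigma^2$ almost everywhere on that set. It therefore has a version that is continuous at the origin. ∎

**Proof of Theorem 4.** (a) The spectral density of the multipliers is at least $\epsilon_q=\tanh^d(1/(2q))>0$. Hence

$$E\big(\|S^\star_{\mathbf n,1}(\mathbf 1)\|^2\mid\xi\big)\ge\epsilon_q\Big(N^{-1}\sum_j\|X_j\|^2-\|\bar X\|^2\Big).$$

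By the ergodic theorem and truncation, the bracket tends to infinity in probability. So does the whole right side, if $q\to\infty$ slowly enough.

A centered Gaussian vector $Y$ in $H$ satisfies $E\|Y\|^4\le3(E\|Y\|^2)^2$. By the Paley–Zygmund inequality, $P(\|Y\|^2\ge\frac12E\|Y\|^2)\ge1/12$. Applying this conditionally on $\xi$ rules out tightness.

(b) Suppose the bootstrap is consistent for all real 1-dependent Gaussian fields. Let $\bar V$ be the average of the multipliers. Then

$$S^\star_{\mathbf n,1}(\mathbf 1)=N^{-1/2}\sum_j(V(j)-\bar V)X_j.$$

Let $(\varepsilon_j)$ be i.i.d. standard normal. For the two fields considered below, all moments of this sum are bounded. Its moments therefore converge to those of the limit.

First take $X_j=\varepsilon_j$. Given $V$, the sum is normal with variance $v=N^{-1}\sum_jV(j)^2-\bar V^2$. Its second and fourth moments give $Ev\to1$ and $Ev^2\to1$. Thus $v\to1$ in $L^2$, and the Gaussian variable $\bar V$ tends to zero in $L^4$. It follows that

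$$2N^{-2}\sum_{i,j}c(i,j)^2=\operatorname{var}\Big(N^{-1}\sum_jV(j)^2\Big)\to0,$$

which is (M3).

Next take $X_j=\varepsilon_j-\varepsilon_{j+e_l}$, for which $W=0$. The conditional variance is at least $N^{-1}\sum_{j,\,j+e_l\in U_{\mathbf n}}(V(j+e_l)-V(j))^2$. Its expectation must tend to zero, which is (M2). ∎

**Proof of Corollary 2.** Condition (M2) says that $\omega(e_l/q)\to1$ for each $l$, and this follows from $q\to\infty$. Conversely, by the triangle inequality in $L^2$, (M2) gives $\omega(j/q)\to1$ for every fixed $j$. Then $\sum_{\|j\|_\infty\le n}|\omega(j/q)|\to\infty$, and the bound $O(q^d)$ forces $q\to\infty$.

The expression in (M3) is $O(q^d/n^d)$. By continuity of $\omega$ at zero, it is also at least a constant multiple of $\min(1,q/n)^d$. Hence (M3) is equivalent to $q=o(n)$.

The second assertion follows from Theorem 3 and Theorem 4(a). ∎
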